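\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref,url}

\title{Taut fillings without splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\note}{\medskip\noindent{\bf Note.\ }}
\newcommand{\del}{\partial}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Zvol}{\mathrm{Zvol}}
\newcommand{\tetvol}{\mathrm{tetvol}}

\begin{document}

\maketitle

\begin{abstract}
Doyle, Ellison, and Wang proved that an integral 3-chain of least $L_1$-norm
bounded by a simplicial 2-sphere is a triangulated ball,
and that this ball is flag and freely shellable.
Their proof rests on a splitting theorem for fillings of sums of cycles.
We give a short, self-contained proof that needs no splitting theorem.
A local form of the coning bound finds tetrahedra that can be removed
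so that the boundary remains a simplicial sphere.
A single induction then gives all the conclusions together.
\end{abstract}

\section{Overview}

Fix a finite set $\Omega$ of vertices.
All chains will be integral oriented chains in the full simplex on $\Omega$.
The norm $|M|$ of a chain is the sum of the absolute values of its
coefficients.
A 3-chain $M$ is a \emph{filling} of the 2-cycle $\del M$,
and it is \emph{taut} if this cycle has no filling of smaller norm.
Write $K(M)$ for the simplicial complex generated by the tetrahedra,
or \emph{tets}, that have nonzero coefficient in $M$.

Let $\sigma$ be a simplicial triangulation of $S^2$ with vertices in $\Omega$,
and let $X(\sigma)$ be the sum of its triangles, coherently oriented.
Doyle, Ellison, and Wang \cite[Theorems 2, 3, 4]{dew:taut}
showed that if $M$ is a taut filling of $X(\sigma)$,
then $M$ repeats no tet,
and $K(M)$ is a flag, freely shellable triangulation of $B^3$.
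We will prove all of this as Theorem \ref{main}.

The plan is to remove a tet from $M$, apply induction, and put the tet back.
Two things could go wrong.
The removal could pinch the boundary into two spheres.
We avoid this by taking the tet from within an innermost 3-cycle of $\sigma$,
where a local count shows that there are tets to take.
Or the tet could meet the smaller ball in more than the intended triangles.
We rule this out by carrying flagness through the induction.

\section{Background}

Sleator, Tarjan, and Thurston \cite{stt}
used triangulations of the ball to bound the rotation distance between
binary trees.
Let $\tetvol(\sigma)$ be the least number of tets in a simplicial ball
with boundary $\sigma$.
They bounded it above by coning from a vertex, and below by hyperbolic volume.
Lower bounds of this kind, and the combinatorial ones of
\cite{dew:filling},
really apply to $\Zvol(\sigma)$, the norm of a taut filling.
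The theorem of \cite{dew:taut} shows that the two numbers agree.

The proof in \cite{dew:taut} begins by showing that, for $n \geq 2$,
a taut filling of a sum of two $n$-cycles with at most $n+1$ common vertices
splits into fillings of the summands.
This strengthens an additivity theorem of Ellison \cite{ellison}.
With splitting in hand, a minimal counterexample argument excludes in turn
repeated tets, triangles in too many tets,
and disconnected links of edges and of vertices.
Shellability and flagness each take a further induction.
The splitting theorem has its own interest,
but we neither use it nor reprove it.

Several ideas here come from that work.
Finding by counting a tet with two triangles on $\sigma$, and removing it,
is the strategy of \cite{dew:filling,dew:taut}.
The chain map that collapses a set of vertices to a point is used in
\cite{dew:taut}, where the technique is traced to \cite[Lemma 7]{stt}.
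Also from \cite{dew:taut} are the way we start a shelling at a vertex of
degree 3, and the observation that an empty triangle survives any flip
of an edge other than its own three.
Pournin and Wang \cite{pw} had earlier proved flagness for the complexes
that come from shortest flip paths of a convex polygon.
Passing to an innermost 3-cycle is a standard device for planar triangulations.
What we add is the local count (Propositions \ref{collapse} and \ref{count}),
which replaces splitting,
and the use of flagness as an induction hypothesis,
which replaces the examination of links.

\section{Coning}

We treat a chain as a multiset of oriented simplices,
and write $t \in M$ when the oriented tet $t$ has positive coefficient in $M$.
If $M$ is taut and $t \in M$, then $M-t$ is taut:
adding $t$ to a smaller filling of $\del(M-t)$ would improve on $M$.

For a vertex $p$, extend $\cone(p,[xyz]) = [pxyz]$ linearly to 2-chains,
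where a simplex with a repeated vertex is $0$.
If $Z$ is a 2-cycle then $\del\,\cone(p,Z) = Z$.

\begin{prop} \label{collapse}
Let $M$ be a taut filling of a 2-cycle $X$, and let $p \in P \subset \Omega$.
Counting with multiplicity,
suppose that $m$ tets of $M$ have at least two vertices in $P$,
and that $n$ triangles of $X$ meet $P$ but do not contain $p$.
Then $m \leq n$.
\end{prop}

\begin{proof}
Let $\pi$ be the chain map induced by sending all of $P$ to $p$
and fixing the other vertices. Then
\[
N = \pi M + \cone(p, X - \pi X)
\]
is a filling of $X$.
The map $\pi$ kills every tet with at least two vertices in $P$,
so $|\pi M| \leq |M| - m$.
If a triangle $s$ of $X$ misses $P$, then $s - \pi s = 0$.
If it meets $P$, then $\pi s$ vanishes or contains $p$,
so $\cone(p,s-\pi s) = \cone(p,s)$, and this vanishes when $p \in s$.
So the cone term has norm at most $n$, and
\[
|M| \leq |N| \leq |M| - m + n. \qedhere
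\]
\end{proof}

Taking $P = \Omega$ gives the coning bound of \cite{stt}.

\section{Triangulations}

A simplicial complex is \emph{flag} if every clique,
that is, every set of pairwise adjacent vertices, is a simplex.

Say that a tet $t$ \emph{attaches} to a triangulated 3-ball $\tau$
if their common simplices are exactly one or two triangles of $\del \tau$,
together with the faces of these triangles.
Then $\tau \cup t$ is again a ball,
by the standard fact that two PL 3-balls meeting in a disc
in the boundary of each have a PL ball as their union \cite[Chapter 3]{rs}.
(All the balls we build are PL.)
The new boundary is obtained by exchanging the common triangles
for the other triangles of $t$.

By a \emph{shelling} we mean an ordering of the tets of a ball in which
each tet after the first attaches to the complex generated by its predecessors.
Every initial segment is then a ball,
so this is a shelling in the sense of \cite{dew:taut}
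as well as in the usual sense.
A ball is \emph{freely shellable} if each of its tets begins some shelling.

In \cite{dew:taut} a chain $M$ is called \emph{clean} if its nonzero
coefficients are $\pm 1$ and $K(M)$ is a normal pseudomanifold.
The second condition holds whenever $K(M)$ is a triangulated ball,
so it will need no separate check.

\section{Patches}

In this section $M$ is a taut filling of $X = X(\sigma)$,
and the triangles of $\sigma$ are oriented as in $X$.
Since $\del M = X$, each of them is a term of $\del t$ for some $t \in M$.

Let $ab$ be an edge of $\sigma$, lying in the triangles $abc$ and $abd$.
Call $ab$
\begin{itemize}
\item
\emph{covered} if both triangles are terms of $\del t$ for the same $t \in M$,
which then has vertices $a,b,c,d$;
\item
\emph{flippable} if $cd$ is not an edge of $\sigma$,
so that replacing $abc,abd$ by $acd,bcd$ gives another simplicial sphere;
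\item
\emph{removable} if it is covered and flippable.
\end{itemize}

A \emph{patch} is a subcomplex $D$ of $\sigma$ that is a disc,
is bounded by three edges, and has more than one triangle.
Its three boundary vertices are its \emph{corners}.
Any simplex of $\sigma$ containing an interior vertex of $D$ lies in $D$.
Since $\sigma$ is simplicial, any edge joining two corners
is a boundary edge of $D$.
It follows that $D$ contains every edge of $\sigma$ between its vertices,
and that every interior edge of $D$ has an interior endpoint.

\begin{prop} \label{count}
If a corner $p$ of a patch $D$ lies in $k$ triangles of $D$,
then at least $k-1$ interior edges of $D$ are covered.
\end{prop}

\begin{proof}
Let $D$ have $f$ triangles, let $q,r$ be the other corners,
and let $P$ consist of all the vertices of $D$ except $q$ and $r$.
A triangle of $\sigma$ that meets $P$ but does not contain $p$
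contains an interior vertex of $D$,
so it is one of the $f-k$ triangles of $D$ that miss $p$.
By Proposition \ref{collapse},
at most $f-k$ tets of $M$ have two or more vertices in $P$.

Every triangle of $D$, except the one along $qr$,
has two or more vertices in $P$.
Assign each of these $f-1$ triangles to a tet $t \in M$
such that the triangle is a term of $\del t$.
At most $f-k$ tets are used,
so at least $k-1$ pairs of triangles are assigned to a common tet.
The triangles of such a pair share an edge,
which is covered and interior to $D$.
Different pairs give different edges.
\end{proof}

\begin{prop} \label{two}
If $\sigma$ has no vertex of degree 3,
then every patch has at least two removable interior edges.
\end{prop}

\begin{proof}
We may assume that the patch $D$ contains no smaller patch.

We claim that every interior edge $ab$ of $D$ is flippable.
Let $a$ be an interior endpoint, and let $abc$, $abd$ be the triangles on $ab$.
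If $cd$ were an edge of $\sigma$ it would lie in $D$,
and the 3-cycle $acd$ would bound a disc in $D$.
This disc is not all of $D$, because $a$ is on its boundary,
so by minimality it is a single triangle.
But then $a$ has degree 3. This proves the claim.

Now let $p,q,r$ be the corners, with $p$ in $k$ triangles of $D$.
If $k=1$, that triangle is $pqr$, and it is all of $D$.
If $k=2$, the triangles are $pqx$ and $pxr$ for some $x$,
and the interior edge $px$ is not flippable.
So $k \geq 3$, and Proposition \ref{count} gives two covered interior edges.
\end{proof}

\section{Filling a triangulation of the 2-sphere}

\begin{theorem}[Doyle, Ellison, Wang] \label{main}
Let $M$ be a taut filling of $X(\sigma)$,
where $\sigma$ is a simplicial triangulation of $S^2$.
Then every nonzero coefficient of $M$ is $\pm 1$,
and $K(M)$ is a flag, freely shellable triangulation of $B^3$,
with boundary $\sigma$ and no interior vertices.
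In particular $M$ is clean.
\end{theorem}

\begin{proof}
We use induction on $|M|$. Put $X = X(\sigma)$ and $\tau = K(M)$.
If $\sigma$ has four vertices,
then $X$ bounds a single tet, and $M$ is that tet.
So assume that $\sigma$ has more than four vertices.

In each of the two cases below we find $t \in M$ with
$X - \del t = X(\sigma')$ for a simplicial sphere $\sigma'$
whose vertices lie in $\sigma$.
As $M-t$ is taut, the theorem holds for $M-t$ and $\tau' = K(M-t)$.
We then check that $t$ attaches to $\tau'$ along the triangles of $t$
that lie in $\sigma'$.
In particular $t$ is not a tet of $\tau'$,
so the nonzero coefficients of $M$ are $\pm 1$.
Moreover $\tau = \tau' \cup t$ is a ball with boundary $\sigma$
and no interior vertices,
and any shelling of $\tau'$, followed by $t$, is a shelling of $\tau$.
It then remains only to find a shelling that begins with $t$,
and to show that $\tau$ is flag.

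\medskip\noindent
\textbf{Case 1: $\sigma$ has a vertex $x$ of degree 3.}
Let $p,q,r$ be its neighbors.
The three triangles at $x$ form a patch,
so by Proposition \ref{count} some edge at $x$ is covered.
The covering tet $t$ has vertices $x,p,q,r$,
and since $\del t$ agrees with $X$ on two of the triangles at $x$,
it agrees on all three.
As $\sigma$ has more than four vertices, $pqr$ is not a triangle of $\sigma$.
So $X - \del t = X(\sigma')$,
where $\sigma'$ is obtained by replacing the three triangles with $pqr$.

\emph{Attaching.}
All vertices of $\tau'$ lie in $\sigma'$, so $x$ is not among them.
Hence $t$ attaches to $\tau'$ along $pqr$.

\emph{Shelling.}
Let $u$ be the unique tet of $\tau'$ containing $pqr$.
Take a shelling of $\tau'$ that begins with $u$, and put $t$ in front.
Then $u$ attaches to $t$, and the later attachments are unchanged,
because $t$ meets $\tau'$ only in $pqr$.

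\emph{Flagness.}
A clique of $\tau$ containing $x$ lies in $t$.
Any other clique is a clique of $\tau'$, and so is a simplex.

\medskip\noindent
\textbf{Case 2: $\sigma$ has no vertex of degree 3.}
Deleting one triangle from $\sigma$ leaves a patch,
so by Proposition \ref{two} there are at least two removable edges.
Let $ab$ be any removable edge,
covered by the tet $t$ with vertices $a,b,c,d$.
Then $X - \del t = X(\sigma')$,
where $\sigma'$ is obtained by flipping $ab$ to $cd$.

\emph{Attaching.}
The triangles $acd$ and $bcd$ lie in $\sigma' = \del\tau'$,
and they account for all faces of $t$ except those containing $ab$.
So we need only show that $ab$ is not an edge of $\tau'$.
If it were, $\{a,b,c,d\}$ would be a clique of the flag complex $\tau'$,
hence a tet of $\tau'$, and we would have $\tau = \tau'$.
The boundary triangle $acd$ would then lie in exactly one tet of $\tau$,
and so would have nonzero coefficient in $\del M = X$.
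This is impossible, since $cd$ is not an edge of $\sigma$.

\emph{Shelling.}
We now know that every tet other than $t$ begins a shelling of $\tau$.
The only triangles of $t$ in $\sigma$ are $abc$ and $abd$,
so a second removable edge is covered by a different tet.
Using that edge in place of $ab$ gives a shelling that begins with $t$.

\emph{Flagness.}
The only edge of $\tau$ missing from the flag complex $\tau'$ is $ab$,
and $ab$ was an arbitrary removable edge. Therefore:
\begin{quote}
$(*)$ \ A clique of $\tau$ that is not a simplex contains every removable edge.
\end{quote}
Suppose there is such a clique.
It contains $a$, $b$, and some vertex $x$ outside $t$.
Since $t$ is the only tet of $\tau$ containing $ab$,
the clique $\{a,b,x\}$ is not a simplex either.
By $(*)$, the only possible removable edges are $ab$, $ax$, and $bx$.
The patch obtained from $\sigma$ by deleting the triangle $abc$
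has two removable interior edges, and these must be $ax$ and $bx$.
So $abx$ is a 3-cycle of $\sigma$,
and at least one of the two discs it bounds is a patch.
That patch has a removable interior edge,
which is none of $ab$, $ax$, $bx$.
This contradiction shows that $\tau$ is flag.
\end{proof}

\begin{corollary}
$\Zvol(\sigma) = \tetvol(\sigma)$.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives $\tetvol(\sigma) \leq \Zvol(\sigma)$.
Conversely, orient any simplicial ball with boundary $\sigma$,
and send its interior vertices, if any, to a vertex of $\sigma$.
This gives a filling of $X(\sigma)$ whose norm is at most
the number of tets in the ball.
\end{proof}

\note
The proof goes through unchanged with coefficients in $\mathbf{Z}/2$,
taking the norm of a chain to be its number of simplices.
So a smallest set of tets whose boundary mod 2 is $\sigma$
also forms a flag, freely shellable ball.

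\end{document}
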